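# When Steerable Feature Detectors Attain the Cramér–Rao Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steerable filters are a standard means of measuring the orientation of a known pattern in isotropic Gaussian noise. Püspöki et al. computed the Cramér–Rao lower bound (CRLB) for this task and found in simulations that the steered matched filter comes close to it. We determine exactly when this happens. To every pattern, filter bank and noise level we attach an explicit integral $\Delta\ge0$. Once the Fisher information exceeds an absolute constant, the worst-case mean-square error of every estimator is at least $1+c\min(\Delta,\Delta^{2/3})$ times the CRLB, and that of the steered matched filter is at most $1+C\Delta$ times the CRLB. The exponents are optimal, and nothing is lost in the signal-to-noise ratio. In the threshold region, under a small-curvature condition, we find both errors with their exact constants: the excess error of the matched filter is $4/\pi$ times the smallest possible one.

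## I. Introduction

A steerable detector finds the orientation of a ridge or junction by rotating a filter until its response is largest [2]. Püspöki, Amini, Fageot, Ward and Unser [1] computed the CRLB for this problem, both for circular harmonics and for steerable wavelets. Their bound applies to unbiased estimators. Their evidence for its attainment is numerical, and they interpret a vanishing CRLB as the possibility of perfect estimation.

In this paper, we replace the CRLB by a two-sided estimate of the error that can actually be achieved. It covers all estimators and all finite banks of circular-harmonic filters. It gives a necessary and sufficient condition for the CRLB to be attained, and shows that a steerable detector attains it whenever any estimator does. We then compute how the error departs from the CRLB at the threshold.

### A. State of the Art

After whitening, the task is to estimate the shift of a periodic signal. For a fixed smooth signal and vanishing noise, efficiency of maximum likelihood is classical, as are the faster rates for discontinuous signals [3]. These results are not uniform in the signal, because distant local maxima of the likelihood cause a threshold effect [4].

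The Ziv–Zakai bounds [5], [6] capture part of this effect by hypothesis testing; see [7] for a recent study. Known lower bounds can misplace the threshold, as noted in [8] for the Weiss–Weinstein bound. The method of interval errors predicts the error of maximum likelihood by adding an outlier term to the CRLB [9], [10]. It is an approximation and gives no converse.

When the signals may be designed under an energy constraint, Burnashev [11] found the exact exponential decay of the least error. The power $2/3$ below reflects the same balance between resolution and outliers as in [4], [11]. We know of no earlier criterion for attainment that is necessary and sufficient for arbitrary prescribed signals.

### B. Roadmap

Section II sets up the model. Section III states the results, and Section IV works out two examples. The proofs of the general results are in the Appendix.

## II. The Estimation Problem

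### A. Notations

The standard normal tail is $Q=1-\Phi$. The letters $c,C$ denote positive absolute constants, and $x\asymp y$ means $cy\le x\le Cy$. We identify $\mathbb C^m$ with Euclidean $\mathbb R^{2m}$. On a circle, $|t|$ is the distance to $0$ and $t^2=|t|^2$. We write $\mathbb E[X;B]$ for $\mathbb E[X\mathbf 1_B]$.

### B. The Law of the Measurements

As in [1], the image is $J(\mathbf R_{-\theta^*}\mathbf x)+S(\mathbf x)$. The real pattern $J$ is known, and $S$ is a centered Gaussian field with spectrum $\sigma_0^2\|\boldsymbol\omega\|^{-2\gamma}$. We observe the responses to finitely many filters
$$\hat\xi_\alpha(\omega,\varphi)=\hat h_\alpha(\omega)e^{\mathrm jn_\alpha\varphi},\qquad \int_0^\infty\omega^{1-2\gamma}|\hat h_\alpha|^2\,d\omega<\infty .$$
The radial profiles are arbitrary, so conventional and wavelet detectors are both included. After conjugating filters and discarding uninformative ones, we may assume that they are linearly independent and that $n_\alpha\ge1$.

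The responses with harmonic $n$ form a vector $\mathbf q_n=e^{\mathrm jn\theta^*}\mathbf u_n+\mathbf s_n$, where $\mathbf u_n$ is the response to $J$ [1, Theorem 1]. By isotropy, the $\mathbf s_n$ are independent circular Gaussian vectors. Let $\mathbf C_n$ be their covariances, and put
$$w_n=2\mathbf u_n^{\mathsf H}\mathbf C_n^{-1}\mathbf u_n,\qquad F=\sum_n n^2w_n .$$
The statistics
$$Y_n=2w_n^{-1/2}\mathbf u_n^{\mathsf H}\mathbf C_n^{-1}\mathbf q_n=\sqrt{w_n}\,e^{\mathrm jn\theta^*}+Z_n\qquad(w_n>0)$$
are sufficient, and $Z$ is a standard Gaussian vector of $\mathbb R^{2m}$. We assume $F>0$. The bound of [1] is $\mathrm{CRLB}=1/F$.

The maximum likelihood estimator (MLE) maximizes $\operatorname{Re}\sum_ne^{-\mathrm jn\theta}\mathbf u_n^{\mathsf H}\mathbf C_n^{-1}\mathbf q_n$, with ties broken uniformly. This is the steered matched filter. For a $k$-fold symmetric pattern, our results apply to the angle modulo $2\pi/k$ after replacing $(\theta,n)$ by $(k\theta,n/k)$.

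### C. Risk and Ambiguity

We measure a possibly randomized estimator by
$$R(\tilde\theta)=\sup_{\theta^*}\mathbb E|\tilde\theta-\theta^*|^2\big/\mathrm{CRLB}.$$
Let $R^*$ be the infimum over all estimators and $R_{\rm ML}$ the value for the MLE. Rotating the data by a known uniform angle equalizes the risk of any estimator. Hence $R^*$ is also the least average risk for uniform $\theta^*$.

We rescale the angle to $t=\sqrt F\theta\in\mathbb R/2T\mathbb Z$, where $T=\pi\sqrt F$. Then $Y=\mu_{t^*}+Z$, where the curve $\mu_t=(\sqrt{w_n}e^{\mathrm jnt/\sqrt F})_n$ has unit speed. With $\varrho_n=n^2w_n/F$, define
$$d(t)^2=\|\mu_t-\mu_0\|^2=2\sum_nw_n\Big(1-\cos\frac{nt}{\sqrt F}\Big),\qquad p(t)=Q\Big(\frac{d(t)}2\Big),$$
$$r(t)=\langle\mu_0',\mu_t'\rangle=\sum_n\varrho_n\cos\frac{nt}{\sqrt F},\qquad \kappa=\sum_n\varrho_n\min\Big(1,\frac{n^2}F\Big).$$
Thus $p(t)$ is the error probability for testing $0$ against $t$, and $\kappa$ is a truncated squared curvature in the sense of Efron [12]. Our main quantities are
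$$U=\int_0^Tt^2p(t)\,dt,\qquad \Delta=\int_0^Tt^2\big[p(t)-Q(t/2)\big]\,dt .$$
Since $d(t)\le t$, the second integrand is nonnegative, and $0\le\Delta\le U\le\Delta+C$.

## III. A Sharp Form of the Cramér–Rao Lower Bound

### A. A Lower Bound for All Estimators

**Theorem 1.** *For every pattern, filter bank and noise level, $R^*\ge cU^{2/3}$. Equivalently, every estimator satisfies*
$$\sup_{\theta^*}\mathbb E|\tilde\theta-\theta^*|^2\ge c\left(\int_0^\pi\theta^2\,Q\Big(\sqrt{\textstyle\sum_nw_n\sin^2(n\theta/2)}\Big)\,d\theta\right)^{2/3}.$$

For every $x>0$ we have $\int_0^Ttp\,dt\le x^2+U/x$. Theorem 1 therefore dominates the Ziv–Zakai integral $\frac12\int_0^Ttp\,dt$ up to a constant. Section IV shows that the gain can be unbounded.

The proof, in Appendix B, shows that the errors of many binary tests can be added without overlap. The reason is that a small mean-square error forces the signal to remain decodable at half its amplitude.

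### B. The Two-Sided Bound

**Theorem 2.** *There is an absolute constant $F_0$ such that, for every pattern, filter bank and noise level with $F\ge F_0$,*
$$\boxed{\,1+c\min(\Delta,\Delta^{2/3})\le R^*\le R_{\rm ML}\le1+C\Delta .\,}$$

The proof is in Appendix C. Some restriction on $F$ is necessary, since $R^*\le\pi^2F$. The following consequence is immediate.

**Corollary 1.** *Along any sequence of problems with $F\to\infty$,*
$$R^*\to1\iff R_{\rm ML}\to1\iff\Delta\to0 .$$
*If one of $R^*,R_{\rm ML},\Delta$ is bounded, then all three are.*

### C. Asymptotic Behavior at the Threshold

Define
$$\Gamma=\frac{\sqrt\pi}8\int_0^Tt^2\big[p(t)-Q(t/2)\big]\sqrt{1+r(t)}\,dt .$$

**Theorem 3.** *Along any sequence of problems with $\kappa\to0$ and $\Delta$ bounded,*
$$R^*=1+\Gamma+o(1),\qquad R_{\rm ML}=1+\frac4\pi\Gamma+o(1).$$

The proof is in Appendix D. The condition $\kappa\to0$ holds if $\sum n^4w_n=o(F^2)$. By Lemma 1(a), it also holds whenever the conditions of Corollary 1 for attainment do. Nothing is assumed about the number or shape of the sidelobes.

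### D. Beyond the Threshold

For large $\Delta$, Theorem 2 does not determine the order of $R^*$. No function of $\Delta$ does, and the matched filter can cease to be competitive.

**Proposition 1.** *(i) There are sequences with $\Delta\to\infty$ along which $R^*\asymp R_{\rm ML}\asymp\Delta^{2/3}$, and others along which $R^*\asymp R_{\rm ML}\asymp\Delta$. (ii) The ratio $R_{\rm ML}/R^*$ is unbounded over all patterns.*

The proof is in Appendix E.

## IV. Analytical Examples

### A. Sharp Edges

Angular jumps give coefficients of order $1/n$ [1]. We model them by $w_n\asymp\sigma^{-2}n^{-2}$ for $1\le n\le N$. Constants here may depend on those in this hypothesis. The CRLB is of order $\sigma^2/N$ and vanishes as $N\to\infty$.

**Corollary 2.** *For small $\sigma$ and all $N$, we have $R^*-1\asymp N\sigma^2$. The least mean-square error is therefore of order $\sigma^2/N+\sigma^4$.*

*Proof.* We have $F\asymp N/\sigma^2$, $\kappa\asymp\min(1,N\sigma^2)$, and $d^2\asymp\sigma^{-2}\min(N\theta^2,\theta)$ for $\theta\in[0,\pi]$.

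If $N\sigma^2\le1$, then $d(t)^2\ge c\min(t^2,t/\sqrt\kappa)$. Lemma 1 gives $\Delta\asymp\kappa$, and Theorem 2 applies.

If $N\sigma^2>1$, Theorem 1 bounds the error below by $c\sigma^4$, and the first $\lfloor\sigma^{-2}\rfloor$ harmonics achieve $C\sigma^4$. Hence $R^*\asymp N\sigma^2$. Also $R^*-1\ge c$, by Theorem 2 and Lemma 1(a). ∎

Thus a vanishing CRLB does not permit perfect estimation.

### B. Flat Spectra

Let $w_n=\mathcal E/N$ for $n\le N$, where $\mathcal E=12\log N+4\log\log N+x$ and $N\to\infty$. Then $F\sim\mathcal EN^2/3$ and $\kappa\le3/\mathcal E$. Summing the cosines gives
$$d^2\ge c\min(t^2,\mathcal E),\qquad d^2=2\mathcal E+O\Big(\frac{\mathcal E}{N\theta}\Big),\qquad r=O\Big(\frac1{N\theta}\Big).$$
Angles $\theta\le N^{-1/2}$ contribute $o(1)$ to $\Delta$ and $\Gamma$. Elsewhere, $p\sim e^{-\mathcal E/4}/\sqrt{\pi\mathcal E}$. Theorem 3 yields
$$R^*\to1+\frac{\pi^3}{6\sqrt3}e^{-x/4},\qquad R_{\rm ML}\to1+\frac{2\pi^2}{3\sqrt3}e^{-x/4}.$$
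The leading term $12\log N$ agrees with the exponents in [4], [8]. In contrast, at $\mathcal E=a\log N$ with $8<a<12$, the Ziv–Zakai integral tends to $1$, while Theorem 1 gives $R^*\to\infty$.

## V. Conclusion

A single integral decides whether the CRLB is the true angular accuracy of a steerable filter bank. When the bound is attainable, the steered matched filter attains it. At the threshold this filter loses a factor $4/\pi$ in excess error, and far beyond the threshold it can lose an arbitrary factor.

## Appendix

### A. Preliminaries

We use four facts about a standard Gaussian vector $Z$.

- **(G1)** (Ehrhard [13].) Put $g(K)=\Phi^{-1}(\mathbb P(Z\in K))$. For convex $K_0,K_1$ and $\lambda\in[0,1]$, we have $g((1-\lambda)K_0+\lambda K_1)\ge(1-\lambda)g(K_0)+\lambda g(K_1)$.
- **(G2)** (Khatri, Šidák [14].) If $K$ is symmetric and convex, the events $Z\in K$ and $|\langle Z,v\rangle|\le x$ are nonnegatively correlated.
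- **(G3)** The function $-(\log Q)'(x)$ increases on $\mathbb R$ and lies in $[x,x+1]$ for $x\ge0$.
- **(G4)** If a curve $v_s$ has speed at most $1$ on an interval of length at most $1$, the oscillation $W$ of $\langle Z,v_s\rangle$ satisfies $\mathbb Ee^{xW}\le2e^{x^2/2}$ for $x\ge0$. This follows from $W\le\int|\langle Z,v_s'\rangle|\,ds$ and Jensen's inequality.

Let $f_t$ be the density of $\mu_t+Z$ and $\phi$ that of $Z$. At $y=\frac12(\mu_t+\mu_{t'})+z$,
$$\min(f_t,f_{t'})(y)=\phi(z)\,e^{-d(t'-t)^2/8}\,e^{-|\langle z,\mu_{t'}-\mu_t\rangle|/2}.\tag{1}$$
This function has integral $2p(t'-t)$.

Put $X_s=\langle Z,\mu_s-\mu_0\rangle$. When $t^*=0$, the log-likelihood ratio is $\mathcal L(s)=X_s-d(s)^2/2$. With $b(t)=\frac12\int_0^tr$, we have
$$(d^2)'=4b,\qquad\langle\mu_t-\mu_0,\mu_0'\rangle=\langle\mu_t-\mu_0,\mu_t'\rangle=2b(t),\tag{2}$$
$$\|\mu_{t+v}'-\mu_t'\|^2=2(1-r(v))\le4\kappa(1+v^2).\tag{3}$$
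Finally, set $p^*(t)=\max_{|v|\le1}p(t+v)$, $L=1/(2\sqrt\kappa)$ and $A=3\kappa^{-1/4}$.

**Lemma 1.** *Let $F\ge1$.*

*(a) $1/F\le\kappa\le C\Delta$.*

*(b) $\int_0^Lt^2[p(t)-Q(t/2)]\,dt\le C\kappa$. If $\kappa\le1/8$, then $d(t)\ge t/2$ on $[0,L]$.*

*(c) $p(t+v)\asymp p(t)e^{-b(t)v/2}$ for $|v|\le1$. Moreover, $\int_{|t|\ge x}t^2p^*\le C\int_{x-1}^Tt^2p$ for $2\le x\le T$.*

*Proof.* (a) The first bound holds because $n\ge1$. With $x_n=nt/(2\sqrt F)$,
$$t^2-d(t)^2=t^2\sum_n\varrho_n(1-\sin^2x_n/x_n^2).$$
This is at least $c\kappa$ on $[1,2]$, and hence so is $p(t)-Q(t/2)$.

(b) By (2) and (3), $t^2-d^2\le2\kappa t^2(1+t^2)$. For $\kappa\le1/8$ and $t\le L$, this gives $d\ge t/2$ and $p(t)-Q(t/2)\le\kappa t(1+t^2)e^{-t^2/32}$. For $\kappa>1/8$ the integral bound is trivial.

(c) We have $|d(t+v)^2-d(t)^2-4b(t)v|\le v^2$. By (G3), $\log p+d^2/8$ is $\frac12$-Lipschitz. This proves the first claim, which gives $p^*(t)\le C(p(t-1)+p(t+1))$ and hence the second. ∎

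From now on, $t^*$ is uniform and $\varepsilon\in(-T,T]$ is the error of an estimator. The error of the MLE is $\hat\varepsilon$. By equivariance, we may set $t^*=0$ when studying it.

### B. Proof of Theorem 1

For $\delta>0$, put $\Sigma(\delta)=\sum_{1\le k\le T/\delta}k^2p(k\delta)$.

*Step 1: Decoding at reduced amplitude.* The sequence $\langle Z,\mu_{k\delta}\rangle$ is stationary and reversible. For an integer $M\ge1$, some index in $\{0,\dots,4M\}$ maximizes it on that set with probability at least $1/(5M)$. That index has at least $2M$ indices on one side. Hence
$$\mathbb P(X_{k\delta}\le0\text{ for }1\le k\le2M)\ge1/(5M).$$

Let $K_\lambda$ be the convex event that $X_{k\delta}\le\lambda d(k\delta)^2/2$ for all $k\in[M,2M)$ with $k\le T/\delta$. Then $\mathbb P(K_0)\ge1/(5M)$. If $\Sigma(\delta)\le\eta<M^2$, the union bound gives $\mathbb P(K_1^c)\le\eta/M^2$. Since $K_\lambda\supset(1-\lambda)K_0+\lambda K_1$, (G1) gives
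$$\mathbb P(K_\lambda^c)\le Q\Big(\lambda Q^{-1}\big(\tfrac\eta{M^2}\big)-(1-\lambda)Q^{-1}\big(\tfrac1{5M}\big)\Big).\tag{4}$$
As $M\to\infty$, the argument of $Q$ is $(2\lambda-\sqrt2(1-\lambda)+o(1))\sqrt{\log M}$. The bound is thus summable over dyadic $M$ whenever $\sqrt2-1<\lambda\le1$.

Take $\lambda=1/2$. By dominated convergence, there is an absolute $\eta_0\in(0,1/2)$ for which the sum over $M=1,2,4,\dots$ is at most $1/16$. Define the symmetric convex sets
$$V_t=\{z:|\langle z,\mu_{t+k\delta}-\mu_t\rangle|<d(k\delta)^2/4\text{ for }1\le|k|\le T/\delta\}.$$
If $\Sigma(\delta)\le\eta_0$, none of these distances vanishes. Accounting for the signs of $k$ and $z$, we get $\mathbb P(Z\in V_t)\ge3/4$.

*Step 2: Adding binary tests.* Suppose that $\Sigma(\delta)\le\eta_0$. For $t'=t+k\delta$ with $1\le k\le T/\delta$, let
$$E_{t,t'}=\tfrac12(\mu_t+\mu_{t'})+(V_t\cap V_{t'}).$$
For fixed $t$, these sets are disjoint. Indeed, if $y\in E_{t,t'}$, then $y-\mu_t/2$ is strictly closer to $\mu_{t'}/2$ than to $\mu_{t''}/2$ for any other admissible $t''$. In the same way, they are disjoint for fixed $t'$.

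The function $e^{-|x|/2}$ is a mixture of indicators of symmetric intervals. So (1) and (G2) give
$$\int_{E_{t,t'}}\min(f_t,f_{t'})\ge\mathbb P(Z\in V_t\cap V_{t'})\cdot2p(k\delta)\ge p(k\delta).$$
Every estimate is at distance at least $k\delta/2$ from $t$ or from $t'$. Sum over $k$, average over $t$, and use disjointness once for each endpoint. For every nondecreasing $\ell\ge0$, this yields
$$2\,\mathbb E\ell(|\varepsilon|)\ge\sum_{1\le k\le T/\delta}\ell(k\delta/2)\,p(k\delta).\tag{5}$$
In particular, $R^*\ge\delta^2\Sigma(\delta)/8$.

*Step 3: Removing the hypothesis.* Suppose that $\Sigma(\delta)>\eta_0$. Outside a countable set of $\delta$, no $d(k\delta)$ vanishes. Keeping $T$ fixed, multiply $\mu$ by the factor greater than $1$ that makes $\Sigma(\delta)=\eta_0$. This cannot increase the least risk, since noise can be added back. Steps 1 and 2 did not use unit speed, so $R^*\ge\delta^2\eta_0/8$.

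Consequently, (5) holds in the original problem for almost every $\delta>\delta_0:=\sqrt{8R^*/\eta_0}$. Integrate it over $(\delta_0,2\delta_0)$, and use $\sum_{x/2<k<x}1/k\ge1/2$ for noninteger $x>1$. Every estimator then satisfies
$$\mathbb E\ell(|\varepsilon|)\ge\frac1{4\delta_0}\int_{\delta_0\le t\le T}\ell(t/2)\,p(t)\,dt.\tag{6}$$
With $\ell(x)=x^2$, we obtain $U\le\delta_0^3+16\delta_0R^*\le C(R^*)^{3/2}$. ∎

### C. Proof of Theorem 2

Assume $T\ge6$. Let $G=\langle Z,\mu_{t^*}'\rangle$ be the score, a standard normal variable. For an estimator, put $H=\mathbb E(\varepsilon-G)^2$.

**Lemma 2.** *Every estimator satisfies $H\ge c\kappa$ and, for each $\eta>0$,*
$$|\mathbb E\varepsilon^2-1-H|\le\eta H+C_\eta F^{-2}.$$

*Proof.* Let $h_t(y)$ be the value of $\varepsilon-G$ when $t^*=t$ and $Y=y$. Fix $v\in[0,1]$ and write $y=\frac12(\mu_t+\mu_{t+v})+z$. By (2),
$$h_t-h_{t+v}\equiv v-2b(v)+\langle z,\mu_{t+v}'-\mu_t'\rangle\pmod{2T},$$
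where $0\le v-2b(v)\le2$, and $\mu_{t+v}'-\mu_t'$ is orthogonal to $\mu_{t+v}-\mu_t$.

The measure (1) has mass at least $2Q(1/2)$. After normalization, it makes the last term centered Gaussian with variance $s^2=2(1-r(v))\le4$. When that term lies in $[s,2s]$, the right side lies in $[s,6]$, so $h_t^2+h_{t+v}^2\ge s^2/2$. Averaging over $t$ gives $H\ge c(1-r(v))$. Integrating over $v$ gives $H\ge c\kappa$.

Next, let $\psi$ be the $2T$-periodic triangular wave with $\psi(x)=x$ for $|x|\le T/2$. Integration by parts in $t^*$ gives $\mathbb E\psi(\varepsilon)G=\mathbb E\psi'(\varepsilon)$. Therefore
$$|\mathbb E\varepsilon^2-1-H|=2|\mathbb E\varepsilon G-1|\le\mathbb E\big[4+2T|G|;\,|\varepsilon|>T/2\big].$$
If $|G|\le T/4$ and $4+2T|G|\le\eta T^2/16$, the integrand is at most $\eta(\varepsilon-G)^2$. The other values of $G$ contribute at most $C_\eta T^{-4}$. ∎

**Lemma 3.** *If $t^*=0$ and $\mathcal I$ is a closed arc of length at most $1$, then $\mathbb P(\max_{\mathcal I}\mathcal L\ge0)\le C\max_{\mathcal I}p$.*

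*Proof.* We may assume $D=\min_{\mathcal I}d\ge1$. The inverted curve $v_s=D^2(\mu_s-\mu_0)/d(s)^2$ has norm at most $D$ and speed $D^2/d(s)^2\le1$. The event is $\max\langle Z,v_s\rangle\ge D^2/2$.

Split $Z$ into its coordinate $G_0$ along one of the $v_s$ and an orthogonal part $Z_\perp$. Then $\langle Z,v_s\rangle\le D|G_0|+W$, where the oscillation $W$ of $\langle Z_\perp,v_s\rangle$ is independent of $G_0$. By (G3) and (G4), the probability is at most
$$2\,\mathbb EQ(D/2-W/D)\le2Q(D/2)\,\mathbb Ee^{3W/2}\le CQ(D/2).\qquad∎$$

**Lemma 4.** $\mathbb E[(\hat\varepsilon-G)^2;|\hat\varepsilon|\le A]\le C\kappa$.

*Proof.* Write $\mathcal L(s)=G^2/2-(s-G)^2/2+\mathcal R(s)$. With $Z_\perp=Z-G\mu_0'$,
$$\mathcal R'(s)=\langle Z_\perp,\mu_s'\rangle-G(1-r(s))+\int_0^s(1-r).$$
The first term is independent of $G$ and has variance $1-r(s)^2$. By (3), for $|v|\le2A$,
$$\|\mathcal R'(G+v)\|_{L^4}\le C\sqrt\kappa(1+|v|)+C\kappa(1+|v|)^3\le C\sqrt\kappa(1+|v|).$$
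If $x\le|\hat\varepsilon-G|\le2x$, then $\mathcal L(\hat\varepsilon)\ge\mathcal L(G)$ forces $\int_{-2x}^{2x}|\mathcal R'(G+v)|\,dv\ge x^2/2$. For $x\le A$, Markov's inequality bounds the probability of this by $C\kappa^2(1+x)^4/x^4$.

Summing over $x=2^{-i}A\ge\sqrt\kappa$ gives $\mathbb E[(\hat\varepsilon-G)^2;|\hat\varepsilon-G|\le2A]\le C\kappa$. The remaining part is at most $4\mathbb E[G^2;|G|>A]\le C\kappa$. ∎

*Upper bound.* Lemma 3 gives $\mathbb P(|\hat\varepsilon-t|\le1/2)\le Cp^*(t)$. Integrating in $t$ and using Lemma 1(c),
$$\mathbb E[\hat\varepsilon^2;|\hat\varepsilon|>A]\le C\int_{A/2}^Tt^2p\le C(\Delta+\kappa).$$
On $|\hat\varepsilon|>A$, we have $(\hat\varepsilon-G)^2\le4\hat\varepsilon^2+4G^2\mathbf 1_{|G|>A}$. Lemmas 4 and 1(a) now give $H\le C\Delta$ for the MLE. Since $F^{-2}\le C\Delta$, Lemma 2 gives $R_{\rm ML}\le1+C\Delta$.

*Lower bound.* If $R^*\ge2$, Theorem 1 gives $R^*-1\ge c\Delta^{2/3}$. Otherwise, $\delta_0\le C$ and $\Delta\le C$. We claim that every estimator then has $\Delta\le CH$.

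If $L<\delta_0$, this follows from $H\ge c\kappa\ge c$. If $L\ge\delta_0$, apply (6) with $\ell(x)=x^2\mathbf 1_{x\ge L/2}$:
$$\int_L^Tt^2p\le C\,\mathbb E[\varepsilon^2;|\varepsilon|\ge L/2]\le CH+C\,\mathbb E[G^2;|G|\ge L/4]\le C(H+\kappa).$$
Lemmas 1(b) and 2 complete the claim. Finally, $H\ge c/F$, so for large $F_0$ Lemma 2 gives $\mathbb E\varepsilon^2-1\ge H/4\ge c\Delta$. ∎

### D. Proof of Theorem 3

Constants may now depend on the bound for $\Delta$, and we may pass to subsequences. Since $\kappa\ge\min(1,1/F)$, we have $F\to\infty$. By Lemma 1(c), $\int t^2p^*\le C$. Hence $\Sigma(1)\le C$ and $p(t)\le C/t^2$, so that
$$d(t)^2\ge c\log|t|\qquad(|t|\ge C).\tag{7}$$
Lemmas 1(b) and 3 show that the region $A/2\le|t|\le2A$ contributes $o(1)$ to $\int t^2p^*$ and to $\mathbb E\hat\varepsilon^2$.

Choose $\rho\to\infty$ so slowly that $\sqrt\kappa\rho^3\to0$ and $\rho/\min_{|t|\ge A}d(t)\to0$. Then $\rho=o(A)$ and $\rho=o(\sqrt T)$. By (2) and (3), uniformly in $t$ and $|v|\le\rho$,
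$$\begin{gathered}r(t+v)=r(t)+o(1),\qquad b(t+v)=b(t)+r(t)v/2+o(1),\\ d(t+v)^2=d(t)^2+4b(t)v+r(t)v^2+o(1),\\ \mathbb E\max_{|v|\le\rho}|\langle Z,\mu_{t+v}-\mu_t-v\mu_t'\rangle|=o(1).\end{gathered}\tag{8}$$
The last estimate also holds for any orthogonal projection of $Z$.

*Step 1: A typical competitor.* Let $\nu(dt)=t^2p(t)\mathbf 1_{|t|>A}\,dt$ on the circle. Lemma 1(c) gives
$$\int e^{|b|/2}\,d\nu\le C.\tag{9}$$
Along a subsequence, the images of $\nu$ under $(r,b)$ therefore converge weakly to a finite measure $\bar\nu$. Substituting $t+v$ for $t$ and using (8), we obtain, for each fixed $v$,
$$\int g(r,b)\,d\bar\nu=\int g(r,b+rv/2)\,e^{-bv/2-rv^2/8}\,d\bar\nu .$$
This holds for continuous $g$ of compact support, and hence for all Borel $g\ge0$. Taking $g=g(r)$ shows that the conditional mean of $e^{-bv/2}$ given $r$ is $e^{rv^2/8}$. Thus, under $\bar\nu$,
$$r\ge0\quad\text{and}\quad b\mid r\sim\mathcal N(0,r).\tag{10}$$

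*Step 2: There is no third peak.* Let $t^*=0$ and $|t|>A$. Let $\mathbb P_{t,x}$ denote conditioning on $\mathcal L(t)=x$. Under this law,
$$Y=\tfrac12(\mu_0+\mu_t)+\tilde Z,\qquad\tilde Z=Z_\perp+x(\mu_t-\mu_0)/d(t)^2,$$
where $Z_\perp$ is standard Gaussian orthogonal to $\mu_t-\mu_0$. Therefore
$$\mathcal L(s)=\langle\tilde Z,\mu_s-\mu_0\rangle-\tfrac12\chi(s),\qquad\chi(s)=\tfrac12\big(d(s)^2+d(t-s)^2-d(t)^2\big).\tag{11}$$
Let $\mathcal S=\{s:|s|\ge\rho,\ |s-t|\ge\rho\}$. We claim that, for $t$ outside a set of $\nu$-measure $o(1)$ and each fixed $x$,
$$\max_{\mathcal S}e^{\mathcal L}+\int_{\mathcal S}e^{\mathcal L}\to0\quad\text{in }\mathbb P_{t,x}\text{-probability}.\tag{12}$$
By the reflection $s\mapsto t-s$, which changes $x$ to $-x$, it suffices to treat points with $d(s)\le d(t-s)$. Fix $\lambda=0.42$. This choice satisfies both $\lambda>\sqrt2-1$ and $(1-\lambda)^2>1/3$.

*(a) Points with $\chi(s)\ge\lambda d(s)^2$.* Put $\mathcal L_\lambda(s)=X_s-\lambda d(s)^2/2$. The function
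$$\Psi(Z)=\max_{|s|\ge\rho}e^{\mathcal L_\lambda}+\int_{|s|\ge\rho}e^{\mathcal L_\lambda}$$
is convex, and these points contribute at most $\Psi(\tilde Z)$ to (12).

Apply (4) with $\delta=1$ and amplitude $0.415$, and interpolate between integers by (G4) and (7). With probability $1-o(1)$, we have $X_s\le0.417\,d(s)^2/2$ for all $|s|\ge\rho/2$. So the maximum in $\Psi(Z)$ tends to $0$ in probability.

The model with mean $\lambda\mu_t$ has log-likelihood ratio $\lambda\mathcal L_\lambda$. With probability $1-o(1)$, its MLE is at distance less than $\rho/2$ from the truth. The same then holds for a posterior sample in place of the truth. Hence the posterior mass of $\{|s|\ge\rho\}$ tends to $0$. By (8), $\int_{|s|\le\rho}e^{\lambda\mathcal L_\lambda}$ is bounded in probability, so $\int_{|s|\ge\rho}e^{\lambda\mathcal L_\lambda}\to0$. As $\mathcal L_\lambda<0$ there, $\Psi(Z)\to0$ in probability.

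Eventually $|x|\le d(t)$. Add to $Z_\perp$ a normal coordinate along $\mu_t-\mu_0$, conditioned either to exceed $1$ or to be below $-1$. The two resulting vectors have bounded densities relative to $Z$, and $\tilde Z$ lies between them. Convexity gives $\Psi(\tilde Z)\to0$ in probability, uniformly in $t$.

*(b) Points with $\chi(s)\le\lambda d(s)^2$.* Call this set $\mathcal S'$. On it, $d(t)\ge d(t-s)\ge d(s)$. The term involving $x$ in (11) is then at most $|x|$, so we may take $x=0$.

Divide the circle into closed arcs of length between $1/2$ and $1$. For an arc $\mathcal I$ meeting $\mathcal S'$, put $M_{\mathcal I}=\max_{\mathcal I\cap\mathcal S'}e^{\mathcal L}$, and let $s$ minimize $\chi$ on $\mathcal I\cap\mathcal S'$. Write $D=d(s)$ and $\tau=\chi(s)/D^2\le\lambda$. Then $\log M_{\mathcal I}\le\mathcal L(s)+W$, with $W$ as in (G4). Hölder's inequality with exponent $1.001$ gives
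$$\mathbb E_{t,0}\min(1,M_{\mathcal I})\le\mathbb E_{t,0}M_{\mathcal I}^{\tau_+/2}\le Ce^{-0.999\,\tau_+^2D^2/8}.$$
By (G3), $p(t)\le p(t-s)e^{-(1-2\tau)D^2/8}$. Also $1-2\tau+0.999\tau_+^2\ge0.336$. With $\beta=0.335$, it follows that
$$p(t)\,\mathbb E_{t,0}\min(1,M_{\mathcal I})\le Cp(t-s)p(s)^\beta\le Cp(s)p(t-s)^\beta .$$
After replacing $p$ by $p^*$ on the right, both bounds hold for every $s\in\mathcal I$. Use $t^2\le2(t-s)^2+2s^2$, with the first bound for the first term and the second for the second. Summing over arcs and integrating in $t$ gives
$$\int\mathbb E_{t,0}\min\Big(1,\sum_{\mathcal I}M_{\mathcal I}\Big)\,\nu(dt)\le C\int s^2p^*\,ds\int_{|s|\ge\rho-1}(p^*)^\beta\,ds .$$
By Hölder's inequality, the last factor is at most $C\big(\int_{\rho-1}^\infty s^{-2\beta/(1-\beta)}ds\big)^{1-\beta}$. This tends to $0$ because $\beta>1/3$. Markov's inequality now proves (12).

*Step 3: The two peaks.* Take nonexceptional points $t$ with $(r(t),b(t))\to(r,b)$ and $r\ge0$. Put $a=(1+r)/2$. By (8) and (11), uniformly for $|v|\le\rho$ and in $\mathbb P_{t,x}$-probability,
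$$\mathcal L(v)=B_0v-\tfrac a2v^2+o(1),\qquad\mathcal L(t+v)=x+B_1v-\tfrac a2v^2+o(1),$$
where $a$ is understood as $(1+r(t))/2$ before the limit. In the limit, $(B_0,B_1)$ is Gaussian with means $(b,-b)$, variances $1$ and covariance $r$.

The two peaks have equal widths, and their heights differ by $\Lambda=x+(B_1^2-B_0^2)/(2a)$. By (12), for almost every $x$, the event $|\hat\varepsilon-t|\le1/2$ becomes $\{\Lambda>0,\ |B_1|\le a/2\}$ in the limit.

Let $m_0$ be the posterior mass within $\rho$ of the truth. Let $m_1$ be the posterior mass farther than $\rho$ from the truth and farther than $2\rho$ from the MLE. On this event, $m_0=(1+e^\Lambda)^{-1}+o(1)$ and $m_1=o(1)$ in probability.

The density of $\mathcal L(t)$ is $(1+o(1))\frac12p(t)e^{-x/2-x^2/(2d(t)^2)}$. For $x<0$, the event requires $\mathcal L$ to rise by $|x|$ within distance $1/2$ of $t$. By (G4), its conditional probability is at most $C_be^x$. We may therefore use dominated convergence and change variables from $x$ to $\Lambda$. For continuous $g$,
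$$\frac{\mathbb E[g(m_0,m_1);|\hat\varepsilon-t|\le\frac12]}{p(t)}\to\Omega(r,b)\,\bar g,\tag{13}$$
where
$$\Omega(r,b)=\mathbb E\big[e^{(B_1^2-B_0^2)/(4a)};|B_1|\le\tfrac a2\big],\qquad\bar g=\frac12\int_0^\infty g\Big(\frac1{1+e^z},0\Big)e^{-z/2}dz .$$

By Lemmas 3 and 1(c), the left side of (13) is $O(e^{|b(t)|/4})$. It is thus uniformly integrable by (9). When $b$ is averaged according to (10), $B_0$ and $B_1$ become independent $\mathcal N(0,2a)$ variables. The average of $\Omega$ is then $2^{-1/2}a/\sqrt{4\pi a}$. Integrating (13) against $\nu$ gives
$$\mathbb E[\hat\varepsilon^2g(m_0,m_1);|\hat\varepsilon|>A]\to V\bar g,\qquad V=\int\sqrt{\frac{1+r}{16\pi}}\,d\bar\nu=\lim\frac4\pi\Gamma .\tag{14}$$
The last equality uses Lemma 1(b). For $g=1,m_0,m_1$, the values of $\bar g$ are $1$, $1-\pi/4$ and $0$, respectively. Lemma 4 and the case $g=1$ give $R_{\rm ML}\to1+V$.

*Step 4: The optimal estimator.* Let $t^*$ be uniform again. Since $\rho=o(\sqrt T)$, averaging provides $u\in[0,\sqrt T]$ such that errors within $\rho$ of $T+u$ contribute $o(1)$ to $\mathbb E\hat\varepsilon^2$. If $|\hat\varepsilon|>A$, let $\zeta$ be the representative of $\hat\varepsilon$ in $(u-T,u+T]$. Otherwise, let $\zeta=0$. The absolute value of $\zeta$ and its circular distance to $0$ agree up to a factor $1+o(1)$. By Lemma 4,
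$$\hat\varepsilon\equiv G+\zeta+o_{L^2}(1)\pmod{2T}.\tag{15}$$

Draw $t'$ from the posterior, independently of $t^*$ given the data, and define $\zeta'$ using $t'$ in place of $t^*$. By exchangeability, pairs with $|t'-t^*|>\rho$ contribute at most $\mathbb E\zeta^2m_1=o(1)$ to $\mathbb E|\zeta\zeta'|$.

For the other pairs, $|\zeta-\zeta'|\le\rho\mathbf 1_{\zeta\ne0}$, unless the two errors straddle $\pm A$ or $T+u$. Those cases contribute $o(1)$. Hence $\mathbb E\zeta\zeta'$ and $\mathbb E|\zeta\zeta'|$ both equal $\mathbb E\zeta^2m_0+o(1)$. By (14),
$$\mathbb E\operatorname{Var}(\zeta\mid Y)\to\tfrac\pi4V,\qquad\mathbb E\operatorname{Var}(|\zeta|\mid Y)\to\tfrac\pi4V .$$

Subtract $\mathbb E[\zeta\mid Y]$ from the MLE. We have $\mathbb E[G\mid Y]=0$, and $\mathbb EG\zeta\to0$ because $\mathbb P(\zeta\ne0)\to0$. By (15), this estimator has risk at most $1+\frac\pi4V+o(1)$.

Conversely, write any estimator as the MLE minus $\alpha(Y)\in(-T,T]$. By (15) and the triangle inequality on the circle,
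$$|\varepsilon-G|\ge\big||\zeta|-|\alpha(Y)|\big|-o_{L^2}(1).$$
Thus $H\ge\frac\pi4V-o(1)$, and Lemma 2 gives $R^*\ge1+\frac\pi4V-o(1)$. ∎

### E. Proof of Proposition 1

Any finitely supported weights $w_n\ge0$ are realized by a real pattern in the span of a conventional bank.

(i) For $w_1=w_N=1$, we have $d^2\le8$. As $N\to\infty$, this gives $\Delta\asymp T^3$, while $R_{\rm ML}\le T^2$.

For $w_1=1$ and $w_2\to\infty$, we have $d^2\ge4w_2\sin^2\theta$, so $\Delta\le CT^2$. Since $d(T)=2$, testing two opposite angles gives $R^*\ge Q(1)T^2/4$. In both cases, Theorem 2 supplies the remaining inequalities.

(ii) Fix a large $w_1$. By Theorem 2 for a single harmonic, $Y_1$ alone achieves mean-square error $C/w_1$. Give weight $w=m^{-2/3}$ to the harmonics $k^i$ and $k^i+1$, for $1\le i\le m$. Call the corresponding observations $A_i,B_i$, and let $\theta^*=0$.

A change of $O(1/k)$ in $\theta$ can place all phases $k^i\theta$ within $O(1/k)$ of prescribed values. So, as $k\to\infty$, the maximum of the matched-filter response on any arc converges to that of
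$$\sqrt{w_1}\operatorname{Re}(Y_1e^{-\mathrm j\theta})+\sqrt w\,\Xi(\theta),\qquad\Xi(\theta)=\sum_{i=1}^m|A_i+B_ie^{-\mathrm j\theta}| .$$

Multiplying each pair $(A_i,B_i)$ by its own uniform phase leaves $\Xi$ unchanged. The resulting pair has $\chi^2$-divergence $\frac1{2\pi}\int_0^{2\pi}e^{2w\cos\varphi}d\varphi-1=O(w^2)$ from pure noise. Since $mw^2\to0$, we may treat all pairs as pure noise, at a cost $o(1)$ in total variation.

Then $\Xi$ is a sum of $m$ independent stationary processes, so $\Xi'(\theta)$ is centered with variance at most $2m$. Hence
$$\mathbb E\max_{|\theta|\le\theta_0}|\Xi(\theta)-\Xi(0)|\le2\theta_0\sqrt{2m}.$$
Meanwhile, $(\Xi(\pi)-\Xi(0))/\sqrt m$ has a nondegenerate centered Gaussian limit. For a small absolute $\theta_0$ and large $m$, it follows that $\Xi(\pi)\ge\max_{|\theta|\le\theta_0}\Xi+c\sqrt m$ with probability at least $1/3$.

Since $wm\to\infty$, the first harmonic is negligible against this gap. For large $m$ and then large $k$, the MLE errs by more than $\theta_0$ with probability at least $1/4$. Therefore $R_{\rm ML}/R^*\ge cw_1$. ∎
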